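\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medskip}
\def\proof{\noindent{\it Proof.}\hskip 5pt}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bf The Sharp Form of Br\"and\'en's Conjectures on the Boros-Moll Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\emph{Abstract.} Let $d_i(n)$ be the coefficients of the Boros-Moll polynomials. Chen, Dou and Yang showed that the polynomials $\sum_i d_i(n)x^i/\Gamma(i+\alpha+1)$ form a Sturm sequence for $\alpha=0$ and $\alpha=2$. For $\alpha>-1$, we prove that they are all real-rooted if and only if $\alpha\le 6.2735\ldots$, and that they form a Sturm sequence if and only if $\alpha<5.9086\ldots$. In degree $n$, the threshold for real-rootedness is asymptotic to $\kappa\sqrt n$ for an explicit constant $\kappa$. We also show that, for an arbitrary positive sequence, real-rootedness with $\alpha$ above an absolute constant implies infinite log-concavity. This fails for $\alpha=2$, which answers a question of Craven and Csordas in the negative.

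\medskip
\noindent\emph{AMS Classification 2020:} Primary 26C10; Secondary 05A20, 30C15.

\section{Introduction}

The aim of this paper is to find the full range of validity of two conjectures of Br\"and\'en \cite{Bran} on the Boros-Moll polynomials, which were proved by Chen, Dou and Yang \cite{CDY}. We also study how much log-concavity can be deduced from statements of this kind.

We first fix the terminology. The operator $\LL$ sends a sequence $\{a_i\}$, extended by zeros, to $\{a_i^2-a_{i-1}a_{i+1}\}$. A nonnegative sequence is $k$-log-concave if its first $k$ iterates under $\LL$ are nonnegative, and infinitely log-concave if all of them are. For real polynomials with $\deg f=\deg g+1$, we write $g\prec f$ if both have only real simple zeros and $g$ has a zero strictly between any two consecutive zeros of $f$. Polynomials $f_n$ of degree $n$ with positive leading coefficients form a Sturm sequence if $f_n\prec f_{n+1}$ for all $n\ge0$. A sequence $\{\lambda_i\}$ is a multiplier sequence if the linear map $x^i\mapsto\lambda_ix^i$ preserves real-rootedness.

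The Boros-Moll polynomials $P_n(x)=\sum_{i=0}^n d_i(n)x^i$ are defined by
$$\int_0^\infty\frac{{\rm d}t}{(t^4+2xt^2+1)^{n+1}}=\frac{\pi P_n(x)}{2^{n+3/2}(x+1)^{n+1/2}},\qquad x>-1.$$
They are the Jacobi polynomials with parameters $(n+\frac12,-n-\frac12)$, see \cite{BM1,BM2}. Boros and Moll \cite{BM2} conjectured that $\{d_i(n)\}_{i=0}^n$ is infinitely log-concave. Kauers and Paule \cite{KP} established log-concavity, and Chen and Xia \cite{CX} established $2$-log-concavity. The link with real zeros comes from the following theorem.

\begin{theo}[Br\"and\'en \cite{Bran}]\label{thm-bran}
If $a_0,\ldots,a_n$ are positive and $\sum a_ix^i$ is real-rooted, then $\LL(\{a_i\})$ has the same two properties. In particular, $\{a_i\}$ is infinitely log-concave.
\end{theo}

This theorem does not apply to $P_n(x)$, which has nonreal zeros for $n\ge2$. For a real number $\alpha>-1$, which we call the shift, let
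$$F_n(x)=F_n^{(\alpha)}(x)=\sum_{i=0}^n\frac{d_i(n)}{\Gamma(i+\alpha+1)}\,x^i .$$
Real-rootedness becomes a stronger property each time the shift is increased by one. Br\"and\'en \cite[Conjectures 8.5 and 8.6]{Bran} conjectured it for $Q_n=F_n^{(0)}$ and $R_n=F_n^{(2)}$. He was motivated by the following problem of Craven and Csordas \cite{CC}. Here $\mathcal{LP}^+$ is the class of locally uniform limits of real-rooted polynomials with nonnegative coefficients.

\begin{prob}[{see \cite[Problem 8.1]{Bran}}]\label{prob-cc}
Suppose that $\sum_{k\geq0}\gamma_kx^k/k!\in\mathcal{LP}^+$. Are all iterates of $\{\gamma_k\}_{k\ge0}$ under the map $\{\gamma_k\}\mapsto\{\gamma_{k+1}^2-\gamma_k\gamma_{k+2}\}$ nonnegative?
\end{prob}

Craven and Csordas proved that the third iterate is nonnegative when $\gamma_0=\gamma_1=0$. Hence the next theorem implies that $P_n(x)$ is $3$-log-concave.

\begin{theo}[Chen, Dou and Yang \cite{CDY}]\label{thm-cdy}
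For $\alpha=0$ and $\alpha=2$, the polynomials $F_n^{(\alpha)}(x)$ form a Sturm sequence.
\end{theo}

Recently, Xie and Zhang \cite{XZ} settled the conjecture of Boros and Moll along a different route, by showing that $\LL(\{d_i(n)\})$ has a real-rooted generating polynomial. A second proof was given by Xie, Zhang and Zhang \cite{XZZ}. These results do not address other shifts, and to our knowledge no improvement of Theorem \ref{thm-cdy} has appeared.

Our first result determines all admissible shifts. Let
\begin{align*}
A(t)&=1859t^3+5070t^2+243347t-66996,\\
B(t)&=1859t^6+12506t^5+64376t^4-10975426t^3-25770667t^2-732804280t-66753648.
\end{align*}
Then $A$ is increasing on $\mathbb R$ and $B$ is decreasing on $[-2,1]$. Let $t_A$ and $t_B$ be their zeros in these sets, and put
$$\alpha_R=6+t_A=6.2735\ldots,\qquad \alpha_S=6+t_B=5.9086\ldots.$$

\begin{theo}\label{thm-range}
Let $\alpha>-1$.
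\begin{itemize}
\item[(i)] $F_n^{(\alpha)}(x)$ is real-rooted for every $n$ if and only if $\alpha\le\alpha_R$.
\item[(ii)] $\{F_n^{(\alpha)}(x)\}_{n\ge0}$ is a Sturm sequence if and only if $\alpha<\alpha_S$.
\end{itemize}
\end{theo}

Thus the polynomials $\sum_i d_i(n)x^i/(i+k)!$ are all real-rooted exactly for $k\le6$, and form a Sturm sequence exactly for $k\le5$. The obstructions lie in degrees $3$ and $4$, and much more is true in high degree. Define
$$\Phi(z)=\int_0^\infty t^{-1/2}e^{zt-t^2/4}\,{\rm d}t,\qquad \kappa=2\inf\{\re z:\Phi(z)=0\}.$$
We shall see that $2\le\kappa<\infty$. Numerically $\kappa\approx2.985$, but this value is not used.

\begin{theo}\label{thm-large}
Fix $a>0$. The following hold for all sufficiently large $n$.
\begin{itemize}
\item[(i)] If $a<\kappa$, then $F_n^{(\alpha)}\prec F_{n+1}^{(\alpha)}$ for all $-1<\alpha\le a\sqrt n$.
\item[(ii)] If $a>\kappa$, then $F_n^{(\alpha)}$ has nonreal zeros for all $\alpha\ge a\sqrt n$.
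\end{itemize}
\end{theo}

Large shifts matter because of the following criterion, which applies to arbitrary sequences. Since $\{1/\Gamma(i+\alpha+1)\}$ is a multiplier sequence, it strengthens the last assertion of Theorem \ref{thm-bran}.

\begin{theo}\label{thm-crit}
There is an absolute constant $\alpha_0$ with the following property. If $\alpha\ge\alpha_0$, if $a_0,\ldots,a_n$ are positive, and if $\sum_i a_ix^i/\Gamma(i+\alpha+1)$ is real-rooted, then $\{a_i\}_{i=0}^n$ is infinitely log-concave.
\end{theo}

Applying a multiplier sequence to $F_n^{(\alpha_0)}(x)$, we obtain the next statement from Theorems \ref{thm-large} and \ref{thm-crit}. For large $n$, it contains the conjecture of Boros and Moll as the case $\lambda_i=1$.

\begin{coro}\label{cor-mult}
There is an $n_0$ such that $\{\lambda_id_i(n)\}_{i=0}^n$ is infinitely log-concave for every $n\ge n_0$ and every positive multiplier sequence $\{\lambda_i\}$.
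\end{coro}

Finally, the shift $2$ of Theorem \ref{thm-cdy} is too small for such a criterion.

\begin{theo}\label{thm-counter}
For all sufficiently small $\delta>0$, the sequence $\gamma_k=k(k-1)e^{-\delta^2k^2}$ gives a negative answer to Problem \ref{prob-cc}. Moreover, the implication in Theorem \ref{thm-crit} is false for $\alpha=2$.
\end{theo}

We have not computed $\alpha_0$ or $n_0$. In particular, we do not know whether Theorem \ref{thm-crit} holds for $\alpha=6$, which would extend Corollary \ref{cor-mult} to all $n$. The four theorems are proved in Sections 2--5, in the order stated.

\section{Proof of the Sharp Form of Br\"and\'en's Conjectures}

As in \cite{CDY}, we derive a recurrence for $F_n(x)$ and evaluate it at the zeros of $F_n(x)$. We use the elementary fact behind the criterion of Liu and Wang \cite{LW}: if $F_n$ has simple zeros $r_1>\cdots>r_n$ and $F_{n+1}(r_j)F_n'(r_j)<0$ for all $j$, then $F_n\prec F_{n+1}$. All real zeros of $F_n$ are negative, since $d_i(n)>0$. We also need the relation
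\begin{equation}\label{eq-kp}
(n+1)d_i(n+1)=(n+i)d_{i-1}(n)+(2n+i+\tfrac32)d_i(n)
\end{equation}
of Kauers and Paule \cite{KP}.

\begin{lem}\label{lem-lower}
Let $\alpha>-1$ and $G_n=F_n^{(\alpha+1)}$.
\begin{itemize}
\item[(i)] If $G_n$ is real-rooted, so is $F_n$. If $G_n\prec G_{n+1}$, then $F_n\prec F_{n+1}$.
\item[(ii)] If $G_n$ has only real simple zeros and $\alpha\le n$, then $F_n\prec F_{n+1}$.
\end{itemize}
\end{lem}

\proof We have $F_n=xG_n'+(\alpha+1)G_n$. By Rolle's theorem for $|x|^{\alpha+1}g(x)$, the map $g\mapsto xg'+(\alpha+1)g$ preserves real-rootedness, and also the property of having only real simple zeros. By the Hermite-Kakeya theorem \cite[Section 6.3]{RS}, two polynomials of consecutive degrees satisfy $g\prec f$ exactly when every nontrivial real linear combination of them has only real simple zeros. This gives (i).

In (ii), Rolle's theorem shows that the zeros of $F_n$ and $G_n$ alternate, and that the largest belongs to $F_n$. So $G_n(r_j)$ has the sign of $F_n'(r_j)$. By \eqref{eq-kp},
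$$(n+1)F_{n+1}=(x+2n+\tfrac32)F_n+xF_n'+(n-\alpha)xG_n,$$
and hence $F_{n+1}(r_j)F_n'(r_j)<0$. \qed

\begin{theo}\label{thm-rec}
For $n\ge1$ and $\alpha>-1$,
\begin{align}
(n+1)(n+\alpha+1)F_{n+1}(x)={}&\bigl((2n+1)x+4n^2+4n+\alpha+\tfrac32\bigr)F_n(x)+(2\alpha+1)xF_n'(x)\nonumber\\
&-\frac{(16n^2-1)(n-\alpha)}{4n}F_{n-1}(x).\label{eq-rec}
\end{align}
\end{theo}

\proof Comparing coefficients, we must show that
\begin{align*}
(n+1)(n+\alpha+1)d_i(n+1)={}&(2n+1)(i+\alpha)d_{i-1}(n)-\frac{(16n^2-1)(n-\alpha)}{4n}d_i(n-1)\\
&+\bigl(4n^2+4n+\alpha+\tfrac32+(2\alpha+1)i\bigr)d_i(n).
\end{align*}
Both sides are affine in $\alpha$. For $\alpha=0$ this is the recurrence for $Q_n(x)$ proved in \cite{CDY}, and for $\alpha=n$ it is \eqref{eq-kp} multiplied by $2n+1$. \qed

When $\alpha>n$, the last term of \eqref{eq-rec} has the wrong sign for the criterion of Liu and Wang. We control it as follows. If $F_n$ has simple real zeros $r_1>\cdots>r_n$, define weights $\pi_j$ by
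\begin{equation}\label{eq-pi}
\frac{F_n(0)F_{n-1}(x)}{F_{n-1}(0)F_n(x)}=\sum_{j=1}^n\frac{\pi_j}{1-x/r_j}.
\end{equation}
Then $\sum_j\pi_j=1$, and $\pi_j$ has the sign of $F_{n-1}(r_j)F_n'(r_j)$. Put $\beta_n=n+1+5/(4n-3)$. These numbers increase for $n\ge2$, with $\beta_2=4$, $\beta_4>43/8$ and $\beta_5>6.29$.

\begin{lem}\label{lem-step}
Let $n\ge2$ and $0\le\alpha\le\beta_n$, and suppose that $F_n$ has only real simple zeros. If $F_{n-1}\prec F_n$, or if $\alpha\ge n$ and $\pi_j<1$ for all $j$, then $F_n\prec F_{n+1}$.
\end{lem}

\proof By \eqref{eq-kp}, $F_n(0)/F_{n-1}(0)=(4n-1)/(2n)$. So \eqref{eq-rec} gives
$$(n+1)(n+\alpha+1)F_{n+1}(r_j)=r_jF_n'(r_j)\Bigl(2\alpha+1-\tfrac12(4n+1)(\alpha-n)\pi_j\Bigr).$$
The condition $\alpha\le\beta_n$ says that $\frac12(4n+1)(\alpha-n)\le2\alpha+1$. If $F_{n-1}\prec F_n$, then $0<\pi_j<1$ for all $j$. Under either hypothesis the last factor is therefore positive. \qed

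It remains to treat small degrees. Put $c=\alpha+1$, $t=\alpha-6$ and $(c)_k=c(c+1)\cdots(c+k-1)$. By \eqref{eq-kp}, the polynomial $F_n(-u/2)$ is a positive multiple of $f_n(u)$, where
\begin{align*}
f_1&=3c-u,\qquad f_2=7(c)_2-5(c+1)u+u^2,\\
f_3&=77(c)_3-86(c+1)_2u+35(c+2)u^2-5u^3,\\
f_4&=231(c)_4-354(c+1)_3u+219(c+2)_2u^2-63(c+3)u^3+7u^4,\\
f_5&=209(c)_5-409(c+1)_4u+341(c+2)_3u^2-148(c+3)_2u^3+33(c+4)u^4-3u^5.
\end{align*}
A direct calculation gives $f_2(3c)=c(c-8)$ and
\begin{align}
\operatorname{Disc}(f_3)&=-5(c+1)(c+2)^2A(t),\label{eq-disc}\\
\operatorname{Res}(f_2,f_3)&=7c(c+1)^2(3t^3+11t^2+404t+32),\label{eq-res23}\\
\operatorname{Res}(f_3,f_4)&=77c(c+1)^2(c+2)^3B(t).\label{eq-res34}
\end{align}

\begin{lem}\label{lem-base}
If $43/8\le\alpha\le6$, then $F_4\prec F_5$. If $6\le\alpha\le6.274$, then $F_4$ is real-rooted and $F_5\prec F_6$.
\end{lem}

\proof Put $q=c+3$. For fixed $\lambda$, both $f_4(\lambda q)/q$ and $f_5(\lambda q)/q$ are polynomials in $t$. The table lists their coefficients, constant term first. The entry with denominator $81$ is exact, and the others are rounded with error at most $1/2$.
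\begin{center}\small
\begin{tabular}{c|lc|lc}
$\lambda$&$f_4(\lambda q)/q$&sign&$f_5(\lambda q)/q$&sign\\ \hline
$27/25$&$1213,\ 2172,\ 534,\ 34$&$+$&$-3110,\ 7303,\ 3440,\ 460,\ 19$&$-$\\
$5/4$&$-164,\ 1061,\ 341,\ 25$&$-$&$-570,\ 2837,\ 1840,\ 285,\ 13$&$-$\\
$4/3$&$(-18296,\ 60537,\ 22224,\ 1711)/81$&$-$&$3133,\ 2295,\ 1396,\ 228,\ 11$&$+$\\
$2$&$3064,\ 465,\ 72,\ 7$&$+$&$7736,\ 1889,\ 349,\ 55,\ 3$&$+$\\
$9/4$&$2556,\ 338,\ 44,\ 5$&$+$&$-9786,\ -1349,\ 107,\ 36,\ 2$&$-$\\
$3$&$-8316,\ -1203,\ 9,\ 6$&$-$&$-19044,\ 4451,\ 1183,\ 46,\ -1$&$-$\\
$7/2$&$-11869,\ 247,\ 370,\ 24$&$-$&$91616,\ 34161,\ 2430,\ -149,\ -14$&$+$\\
$4$&$10504,\ 10569,\ 1728,\ 79$&$+$&$231976,\ 35173,\ -6885,\ -1477,\ -67$&$+$
\end{tabular}
\end{center}
The signs hold for $-5/8\le t\le0.274$, except that the second row is asserted only for $t\le0$. Indeed, in the first three rows the polynomials are increasing on this interval, so one endpoint decides the sign. In the other rows the constant term dominates.

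Since $f_4(0),f_5(0)>0$ and $f_5$ has negative leading coefficient, $f_4$ has real zeros $s_1<\cdots<s_4$ and $f_5$ has real zeros $u_1<\cdots<u_5$. They satisfy
$$u_1<\tfrac{27}{25}q<s_1,u_2<\tfrac43q<s_2<u_3<s_3<u_4<s_4<u_5 .$$
For $t\le0$ the second row gives $s_1<\frac54q<u_2$, so $F_4\prec F_5$.

Now let $t\ge0$, and consider the weights \eqref{eq-pi} for $n=5$. The order of the zeros shows that $\pi_1,\pi_3,\pi_4,\pi_5>0$. Evaluating \eqref{eq-pi} at $x=-s_2/2$, we find
$$(\pi_1+\pi_2)\frac{u_2}{s_2-u_2}>\frac{\pi_1u_1}{s_2-u_1}+\frac{\pi_2u_2}{s_2-u_2}=\sum_{j=3}^5\frac{\pi_ju_j}{u_j-s_2}>0.$$
As the weights add up to $1$, it follows that $\pi_j<1$ for $2\le j\le5$. To treat $\pi_1$, define $h$ by $-uh=19(c+4)f_4+21(uf_5'-f_5)$, that is,
$$h=6726(c+1)_4-11322(c+2)_3u+7413(c+3)_2u^2-2212(c+4)u^3+252u^4.$$
Then $h(u_j)=-21(1-\pi_j)f_5'(u_j)$, which has the sign $(-1)^{j-1}$ for $j\ge2$. The rounded coefficients of $h(\frac{27}{25}q)/q$ as a polynomial in $t$ are $10397$, $64000$, $13442$, $701$, so this value is positive. Hence all four zeros of $h$ exceed $\frac{27}{25}q$. Thus $h(u_1)>0$, which means that $\pi_1<1$. Lemma \ref{lem-step} now gives $F_5\prec F_6$. \qed

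\noindent{\it Proof of Theorem \ref{thm-range}.} By Lemma \ref{lem-lower}(i), we may assume that $\alpha\ge4$. If $\alpha>\alpha_R$, then $F_3$ is not real-rooted by \eqref{eq-disc}. So let $4\le\alpha\le\alpha_R$. Then $F_3$ is real-rooted, and $F_0\prec F_1\prec F_2$ because $f_2(3c)<0$.

At $\alpha=4$, Lemma \ref{lem-step} gives $F_2\prec F_3\prec F_4$. As $\alpha$ varies, strict interlacing persists until a common zero appears. The cubic in \eqref{eq-res23} is increasing and is negative at $t=-0.09>t_B$. Together with \eqref{eq-res34}, this shows that $F_2\prec F_3\prec F_4$ for $\alpha<\alpha_S$. Conversely, if $F_3\prec F_4$, then $f_4$ has the signs $-,+,-$ at the zeros of $f_3$. In that case $B(t)>0$, and so $\alpha<\alpha_S$.

We have $F_4\prec F_5$ for $\alpha\le43/8$ by Lemma \ref{lem-step}, and for $43/8\le\alpha\le6$ by Lemma \ref{lem-base}. For $6\le\alpha\le\alpha_R$, Lemma \ref{lem-base} shows that $F_4$ is real-rooted and $F_5\prec F_6$. Since $\alpha_R<\beta_5$, induction with Lemma \ref{lem-step} yields $F_n\prec F_{n+1}$ for all $n\ge5$ in each case. Both assertions follow. \qed

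\section{Proof of the Threshold for Large Degrees}

We begin with the function $\Phi$. It is entire of order at most $2$, it is positive on $\mathbb R$, and $\Phi(-x)\sim\sqrt{\pi/x}$ as $x\to\infty$. So it is not the exponential of a polynomial, and it has a zero by Hadamard's theorem. If $\re z\le1$, then $t^{-1/2}e^{t\re z-t^2/4}$ is strictly decreasing in $t$, so $\im\Phi(z)\ne0$ unless $z$ is real. Hence $2\le\kappa<\infty$.

The Jacobi polynomial $P_n(x)$ is a positive multiple of ${}_2F_1(-n,n+1;n+\frac32;\frac{1-x}2)$. By Euler's integral, $d_i(n)$ equals
$$\binom ni\int_0^1s^{-1/2}(1-s)^{n+i}(1+s)^{n-i}\,{\rm d}s$$
up to a positive factor independent of $i$; an equivalent formula is used in \cite{XZ}. Let $L=L_n^{(\alpha)}$ be the Laguerre polynomial, and let $\Lambda\ge1$ be a scale to be chosen. The substitution $s=\tanh(t/2\Lambda)$ gives
\begin{equation}\label{eq-int}
F_n(-x)=C\int_0^\infty y(t)W(t)\,{\rm d}t,\qquad W(t)=\Bigl(2\Lambda\tanh\frac t{2\Lambda}\Bigr)^{-1/2}\Bigl(\cosh\frac t{2\Lambda}\Bigr)^{-2n-2},
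\end{equation}
where $y(t)=L(xe^{-t/\Lambda})$ and $C=C(n,\alpha,\Lambda)>0$. Laguerre's differential equation becomes
\begin{equation}\label{eq-ode}
y''+\frac{xe^{-t/\Lambda}-\alpha}{\Lambda}\,y'+\frac{nx\,e^{-t/\Lambda}}{\Lambda^2}\,y=0 .
\end{equation}
We write $\mathbf y=(y,y')^T$. In the next two lemmas, $n\to\infty$ along a sequence, and $\alpha\geq0$ and $x$ depend on $n$, with $\alpha/\sqrt n\to b<\infty$. The function $y$ is any solution of \eqref{eq-ode} such that $\mathbf y(0)$ tends to a vector $\mathbf v$.

\begin{lem}\label{lem-near}
If $x\to\xi\in\mathbb C$ and $\Lambda=\sqrt n$, then $\int_0^\infty\mathbf yW\,{\rm d}t\to\Phi(M)\mathbf v$, where $M=\left(\begin{smallmatrix}0&1\\-\xi&b\end{smallmatrix}\right)$.
\end{lem}

\proof The coefficients of \eqref{eq-ode} are uniformly bounded for $t\ge0$ and converge locally uniformly. Hence $\mathbf y(t)\to e^{tM}\mathbf v$ and $|\mathbf y(t)|\le Ke^{Kt}$ for a constant $K$. Also $W(t)\to t^{-1/2}e^{-t^2/4}$. Since $u^{-2}\log\cosh u$ decreases for $u>0$, we have
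\begin{equation}\label{eq-dom}
W(t)\le(1+t^{-1/2})\Bigl(\cosh\frac t{2\sqrt m}\Bigr)^{-2m}\le4^m(1+t^{-1/2})e^{-\sqrt m\,t}\qquad(n\ge m\geq1).
\end{equation}
Take $m>K^2$ and apply dominated convergence. \qed

\begin{lem}\label{lem-far}
If $x$ and $y$ are real, $x\to+\infty$, $\sqrt{x/n}\to\beta<\infty$ and $\Lambda=\sqrt{nx}$, then $\int_0^\infty\mathbf yW\,{\rm d}t\to N\mathbf v$ for an invertible matrix $N$.
\end{lem}

\proof Now $W(t)\to t^{-1/2}$, $W(t)\le1+t^{-1/2}$, and $\mathbf y(t)\to e^{tM}\mathbf v$ locally uniformly, where $M=\left(\begin{smallmatrix}0&1\\-1&-\beta\end{smallmatrix}\right)$. The eigenvalues $z$ of $M$ either have negative real part or are $\pm\ii$. So the improper integral $N=\int_0^\infty t^{-1/2}e^{tM}{\rm d}t$ exists, and its eigenvalues $\sqrt\pi(-z)^{-1/2}$ are nonzero. It suffices to prove that
\begin{equation}\label{eq-tail}
\limsup_{n\to\infty}\Bigl|\int_T^\infty\mathbf yW\,{\rm d}t\Bigr|=O(T^{-1/2}).
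\end{equation}

By \eqref{eq-ode}, the function $E=(y')^2+e^{-t/\Lambda}y^2$ satisfies $E'\le2\alpha E/\Lambda$. Hence $|\mathbf y(t)|=O(e^{(\alpha+1)t/\Lambda})$. With $V=e^{t/\Lambda}W$, the same equation gives
$$yW=-y''V-\frac x\Lambda\,y'W+\frac\alpha\Lambda\,y'V,$$
where $x/\Lambda$ and $\alpha/\Lambda$ are bounded. Integrate each of $y''V$, $y'W$ and $y'V$ by parts once, and put $\gamma=(\alpha+2)/\Lambda$. The integral in \eqref{eq-tail} is then bounded by a constant times
$$e^{\gamma T}W(T)+\int_T^\infty e^{\gamma t}\bigl(|W'|+\gamma W\bigr){\rm d}t=2e^{\gamma T}W(T)+2\gamma\int_T^\infty e^{\gamma t}W\,{\rm d}t,$$
where we used that $W$ is decreasing. We have $\gamma=O(x^{-1/2})$, so the first term tends to $2T^{-1/2}$. Replacing $t$ by $\sqrt x\,t$ and using \eqref{eq-dom}, we see that the last integral is $O(x^{1/4})$. Thus the second term tends to $0$. \qed

\noindent{\it Proof of Theorem \ref{thm-large}.} (i) Fix $a'$ with $a<a'<\kappa$. We claim that, for large $n$ and $0\le\alpha\le a'\sqrt n$, the polynomial $F_n$ has no multiple real zero. Its zeros are real and simple at $\alpha=0$, so by continuity they then remain so on the whole interval. Part (i) follows from this and Lemma \ref{lem-lower}(ii).

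Suppose that $-x$ is a multiple real zero along a sequence $n\to\infty$, with $\alpha/\sqrt n\to b\le a'$. We first bound $x$. The zeros of $L$ lie in $(0,5n)$ for large $n$, see \cite[Section 6.31]{Sz}. So the monic multiple of $L$ is at least $(5n)^n$ on $[10n,\infty)$, and at least $-(5n)^n$ on $[0,\infty)$. For $\Lambda=\sqrt n$ and large $n$, \eqref{eq-dom} shows that more than half of the mass of $W$ lies in $[0,\sqrt n]$. Hence the integral \eqref{eq-int} cannot vanish for $x>30n$, and so $0<x\le30n$.

Applying $x\,{\rm d}/{\rm d}x$ to \eqref{eq-int}, we get $\int_0^\infty\mathbf yW\,{\rm d}t=0$ for every $\Lambda$. As $L$ has simple zeros, we may rescale $y$ so that $|\mathbf y(0)|=1$. Pass to a subsequence along which $\mathbf y(0)\to\mathbf v\ne0$ and one of the two lemmas applies. Lemma \ref{lem-far} gives a contradiction at once. Lemma \ref{lem-near} shows that $\Phi(M)$ is singular, so $\Phi$ vanishes at a root of $z^2-bz+\xi$. Since $\xi$ is real, such a root is real or has real part $b/2<\kappa/2$. This is impossible, and the claim is proved.

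(ii) Suppose that $F_n$ is real-rooted along a sequence $n\to\infty$ with $\alpha\ge a\sqrt n$. By Lemma \ref{lem-lower}(i), we may assume that $\alpha/\sqrt n\to a$. Let $\ell_1,\ldots,\ell_n>0$ be the zeros of $L$. The function
$$z_n(x)=-\frac{xL'(x)}{\sqrt n\,L(x)}=\frac1{\sqrt n}\sum_j\frac x{\ell_j-x}$$
maps the upper half-plane $\mathbb H$ into itself, and Laguerre's equation gives
$$z_n^2-\frac{xz_n'+(\alpha-x)z_n}{\sqrt n}+x=0.$$
By Montel's theorem, a subsequence converges locally uniformly on $\mathbb H$ to an analytic function $z$ or to $\infty$. Dividing the equation by $z_n^2$ excludes the second possibility. Thus $z^2-az+x=0$ and $\im z\ge0$.

Take $\Lambda=\sqrt n$, and apply Lemma \ref{lem-near} to the solution $L(xe^{-t/\Lambda})/L(x)$. Its initial vector $(1,z_n(x))^T$ tends to an eigenvector of $M$ with eigenvalue $z(x)$. Therefore $F_n(-x)/(CL(x))\to\Phi(z(x))$ locally uniformly on $\mathbb H$.

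Choose a zero $\zeta\in\mathbb H$ of $\Phi$ with $\re\zeta<a/2$, and let $\xi=\zeta(a-\zeta)$. Then $\im\xi=(a-2\re\zeta)\im\zeta>0$ and $z(\xi)=\zeta$. By Hurwitz's theorem, $F_n(-x)$ has a zero in $\mathbb H$ for large $n$ in the subsequence, a contradiction. \qed

\section{Proof of the Criterion for Infinite Log-concavity}

The ratio sequence of a positive sequence $\{a_i\}_{i=0}^n$ is given by $u_i=a_{i-1}a_{i+1}/a_i^2$ for $0<i<n$, and by $u_i=0$ for all other integers $i$. The sequence $\LL(\{a_i\})$ is positive exactly when all $u_i<1$. Its ratio sequence is then $Uu$, where
\begin{equation}\label{eq-U}
(Uu)_i=\frac{u_i^2(1-u_{i-1})(1-u_{i+1})}{(1-u_i)^2}.
\end{equation}
Call an index $i$ \emph{good} if, for some $J$, the numbers $(U^ju)_i$ with $0\le j\le J$ are defined and less than $1$, and $(U^Ju)_i\le1/3$.

The next lemma is a local form of an invariance principle from \cite{CC,MS}. Both this lemma and the iteration on shrinking discs in Lemma \ref{lem-big} appear in the work of Liu and Mao \cite{LM} and of Xie, Zhang and Zhang \cite{XZZ}, who apply them to specific sequences. What we add are estimates that hold uniformly over all real-rooted polynomials.

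\begin{lem}\label{lem-good}
If every index $0<i<n$ is good, then all iterates of $\{a_i\}$ under $\LL$ are positive.
\end{lem}

\proof Suppose that the first $m$ iterates are positive. Then the entries of $U^ju$ lie in $[0,1)$ for $j<m$. For such $j$, \eqref{eq-U} shows that $(U^ju)_i\le1/3$ implies $(U^{j+1}u)_i\le1/4$. So $(U^mu)_i<1$, whether $m\le J$ or $m>J$, and the next iterate is positive. \qed

Let $E(x)=\sum_ie_ix^i=e_0\prod_{l=1}^n(1+x_lx)$ with $e_0>0$ and all $x_l>0$, and let $a_i=\Gamma(i+\alpha+1)e_i$. Denote the ratio sequences of $\{e_i\}$ and $\{a_i\}$ by $w$ and $u$, so that
\begin{equation}\label{eq-uw}
u_i=\Bigl(1+\frac1{i+\alpha}\Bigr)w_i\qquad(0<i<n).
\end{equation}
For $0<i<n$, choose $r>0$ such that the numbers $p_l=rx_l/(1+rx_l)$ add up to $i$. We call $v_i=\sum_lp_l(1-p_l)$ the variance at $i$. Clearly $v_i\le i$. The derivatives of $\sum p_l$ and $\sum p_l(1-p_l)$ with respect to $\log r$ are $\sum p_l(1-p_l)$ and $\sum p_l(1-p_l)(1-2p_l)$. Hence
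\begin{equation}\label{eq-lip}
|v_{i+1}-v_i|\le1 .
\end{equation}
We treat large and bounded variance separately. All implied constants in this section are absolute.

\begin{lem}\label{lem-big}
There is an absolute constant $V$ such that, if $v_i\ge V$, then
\begin{itemize}
\item[(i)] $w_i=1-O(1/v_i)$;
\item[(ii)] the index $i$ is good for $\{a_i\}$ whenever $\alpha\ge V$.
\end{itemize}
\end{lem}

\proof Write $v=v_i$. For complex $|t|\le1$, put
$$K(t)=\sum_l\log(1-p_l+p_le^t)-it,\qquad p_l(t)=\frac{p_le^t}{1-p_l+p_le^t}.$$
(Here $i$ is the index; the imaginary unit is $\ii$.) We have $p_l(t)=p_l(1+O(t))$ and $1-p_l(t)=(1-p_l)(1+O(t))$. Also
$$K'(t)=\sum_lp_l(t)-i,\qquad K''(t)=\sum_lp_l(t)(1-p_l(t))=v(1+O(t)).$$
We fix a small absolute constant $\delta>0$, and then a much smaller one $\rho>0$. By Rouch\'e's theorem, for $|z|\le4\rho v$ the equation $K'(t)=z$ has a solution $t_z=O(\rho)$ that is analytic in $z$, with $t_0=0$.

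The function $e^{K(t)}$ is entire. Consider
$$I(z)=\frac1{2\pi\ii}\int_{-\pi\ii}^{\pi\ii}e^{K(t)-zt}\,{\rm d}t,$$
which equals $r^{i+z}e_{i+z}/E(r)$ at integers $z$. For $|z|\le4\rho v$, deform the path into the polygon with vertices $-\pi\ii$, $-\delta\ii$, $t_z-\delta\ii$, $t_z+\delta\ii$, $\delta\ii$, $\pi\ii$. On the middle segment $t=t_z+\ii s$, the exponent is
$$K(t_z)-zt_z-\tfrac12vs^2(1+O(\delta)).$$
For real $s$, we have $|e^{K(\ii s)}|^2=\prod_l\bigl(1-2p_l(1-p_l)(1-\cos s)\bigr)\le e^{-2v(1-\cos s)}$. So on the other four segments the integrand has modulus at most $\exp(-v(1-\cos\delta)+O(\rho v))$, whereas $K(t_z)-zt_z=O(\rho v)$. For large $v$ it follows that
$$I(z)=\frac{e^{K(t_z)-zt_z}}{\sqrt{2\pi v}}\,(1+\vartheta(z)),\qquad|\vartheta(z)|\le\tfrac12 .$$
In particular, $I(z)\neq0$, so $0\le i+z\le n$ for the integers $z$ in this disc. By Cauchy's estimates, $-(\log I)''=1/K''(t_z)+O(v^{-2})$ and $(\log I)'''=O(v^{-2})$ for $|z|\le2\rho v$. Put $R=\rho v$ and $\Delta f(z)=f(z+1)-2f(z)+f(z-1)$. Then
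$$k(z):=-\Delta\log I(z)=\frac1{K''(t_z)}+O(v^{-2})\qquad(|z|\le R),$$
and $w_{i+z}=e^{-k(z)}$ at the integers of this disc. Taking $z=0$ proves (i).

By \eqref{eq-uw}, we have $u_{i+z}=e^{-k_0(z)}$, where $k_0(z)=k(z)-\log(1+1/(i+z+\alpha))$. Since $i+z=\sum_lp_l(t_z)$ and $i\ge v$,
$$k_0(z)=\frac{\alpha+\sum_lp_l(t_z)^2}{K''(t_z)\bigl(\alpha+\sum_lp_l(t_z)\bigr)}+O(v^{-2})=\omega(1+O(\rho))+O(v^{-2}),$$
where
$$\omega=\frac{\alpha+\sum_lp_l^2}{v(\alpha+i)}=\frac1v-\frac1{\alpha+i}\ge\frac1v-\frac1{\alpha+v}\ge\frac{\min(v,\alpha)}{2v^2}.$$
If $V$ is large and $v,\alpha\ge V$, we thus have $|k_0/\omega-1|\le1/4$ for $|z|\le R$, and $\omega R^2\ge\rho^2V/2$ is as large as we please.

Let $k_{j+1}=2k_j-\Delta\log(1-e^{-k_j})$, which is \eqref{eq-U} in logarithmic form. Let $R_0=R$ and $R_{j+1}=R_j-1-R/(4(j+1)^2)$, so that $R_j>0$ for $j\le J=\lfloor R/2\rfloor$. We claim that, for $j\le J$, the function $k_j$ is analytic and
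$$|k_j(z)/(2^j\omega)-1|\le\tfrac12\qquad(|z|\le R_j).$$
Assume this up to some $j<J$. On the disc $|\zeta-2^j\omega|\le2^{j-1}\omega$, the derivative of $\log(1-e^{-\zeta})$ has modulus at most $1/\re\zeta\le1/(2^{j-1}\omega)$. So $\log(1-e^{-k_j})$ differs from a constant by at most $1$. Cauchy's estimate gives
$$\Bigl|\frac{k_{j+1}}{2^{j+1}\omega}-\frac{k_j}{2^j\omega}\Bigr|\le\frac{32(j+1)^4}{2^{j+1}\omega R^2}\qquad(|z|\le R_{j+1}).$$
For large $V$ these bounds add up to at most $1/4$, and the claim follows by induction. Hence $(U^ju)_i=e^{-k_j(0)}<1$ for $j\le J$. Finally, $k_J(0)\ge2^{J-1}\omega\ge2^{J-1}R^{-2}\ge\log3$ for large $V$. This proves (ii). \qed

\begin{lem}\label{lem-small}
We always have $(U^2w)_i\le w_i$. Moreover, for each $S>0$ there is an $\eta=\eta(S)>0$, independent of $E(x)$ and $i$, such that $v_i\le S$ implies
$$w_i\le1-\eta,\qquad(Uw)_i\le1-\eta,\qquad(U^2w)_i\le(1-\eta)w_i .$$
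\end{lem}

\proof Rescale so that $e_0=1$ and $r=1$. Let $T_m(i)=\det(e_{i-j+k})_{1\le j,k\le m}$. By the dual Jacobi-Trudi identity \cite[Section 7.16]{St}, this is the generating function in $x_1,\ldots,x_n$ of semistandard tableaux with $i$ rows of length $m$. In particular, $0<T_m(i)\le e_i^m$. The Desnanot-Jacobi identity states that $\LL(T_m)=T_{m-1}T_{m+1}$ termwise. So the first two iterates of $\{e_i\}$ are $T_2$ and $T_1T_3$, and at the index $i$ we have
$$1-w_i=\frac{T_2}{T_1^2},\qquad1-(Uw)_i=\frac{T_1T_3}{T_2^2},\qquad(U^2w)_i=w_i\Bigl(1-\frac{T_2T_4}{T_3^2}\Bigr).$$
It remains to bound $T_m(i)/e_i^m$ from below in terms of $m$ and $S$.

Let $X=\{l:p_l>1/2\}$. Reversing the sequence replaces $i$ by $n-i$ and $p_l$ by $1-p_l$, so we may assume that $k=i-|X|\ge0$. Then $k\le\sum_{l\notin X}p_l\le2S$. Choosing greedily, we find $k$ disjoint groups of indices outside $X$, each with $\frac12\le\sum p_l<1$. Since $x_l\ge p_l$, each group has $\sum x_l\ge\frac12$.

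Order the variables with $X$ first, followed by the groups. Keep only the tableaux whose first $|X|$ rows are constant and use the elements of $X$, and whose remaining $k$ rows use one group each. A row filled from one group contributes at least $(\sum x_l)^m/m!$. Hence
$$T_m(i)\ge(2^mm!)^{-2S}\prod_{l\in X}x_l^m .$$
On the other hand, $1/\max(p,1-p)\le e^{4p(1-p)}$ for $0\le p\le1$, so
$$e_i\le\prod_l(1+x_l)=\prod_{l\in X}x_l\cdot\prod_l\frac1{\max(p_l,1-p_l)}\le e^{4S}\prod_{l\in X}x_l .$$
These two inequalities give the required bound. \qed

\noindent{\it Proof of Theorem \ref{thm-crit}.} By Lemmas \ref{lem-good} and \ref{lem-big}, it suffices to show that an index with $v_i\le V$ is good once $\alpha$ exceeds an absolute constant. By Theorem \ref{thm-bran}, Lemma \ref{lem-big}(i) and Lemma \ref{lem-small} apply to every iterate of $\{e_i\}$. In particular,
\begin{equation}\label{eq-away}
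v_l\le S\quad\Longrightarrow\quad0\le(U^jw)_l\le1-\eta(S)\quad\mbox{for all }j\ge0 .
\end{equation}
Let $v_i\le V$. By \eqref{eq-away} and Lemma \ref{lem-big}(i), the variance at $i$ of every iterate is at most an absolute constant $V'$. Lemma \ref{lem-small} then gives $(U^{2j}w)_i\le(1-\eta(V'))^j$. So $(U^Jw)_i\le1/4$ for an absolute constant $J$.

Put $\eta=\eta(V+J)$. By \eqref{eq-lip} and \eqref{eq-away}, all the numbers $(U^jw)_l$ with $|l-i|\le J$ lie in $[0,1-\eta]$. By \eqref{eq-uw}, $|u_l-w_l|\le1/\alpha$. The right-hand side of \eqref{eq-U} is Lipschitz on $[0,1-\eta/2]^3$ in the maximum norm, with an absolute constant $C\geq1$. If $C^J/\alpha\le\min(\eta/2,1/12)$, induction on $j$ gives
$$|(U^ju)_l-(U^jw)_l|\le C^j/\alpha\qquad(0\le j\le J,\ |l-i|\le J-j).$$
Thus $(U^ju)_i<1$ for $j\le J$ and $(U^Ju)_i\le1/3$, so $i$ is good. \qed

\section{Solution of the Problem of Craven and Csordas}

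The sequence $\{k(k-1)\}$ is mapped by $\LL$ to twice itself. We show that this fixed point is unstable, by passing to the continuous operator $\mathcal Mf=(f')^2-ff''$. The special role of quadratic growth is also visible in the result of \cite{XZZ} that, for a positive integer $d$, the sequence $\{k^d\}$ is infinitely log-concave if and only if $d\ne2$.

\begin{theo}\label{thm-cont}
Let $f_j=\mathcal M^j(x^2e^{-x^2})$. Then $f_j(x_0)<0$ for some $j$ and some $x_0>0$.
\end{theo}

\proof Write $f_j=x^2g_j(y)$ with $y=x^2$. Let $\mathcal D=y\,\frac{\rm d}{{\rm d}y}+2y^2\frac{{\rm d}^2}{{\rm d}y^2}$, so that $\mathcal Dy^m=\mu_my^m$ with $\mu_m=m(2m-1)$. Put $h_j=-\mathcal D\log g_j$. From $\mathcal Mf=-f^2(\log f)''$ we get
$$g_{j+1}=2g_j^2(1+h_j),\qquad h_0=y,\qquad h_{j+1}=\mathcal Sh_j:=2h_j-\mathcal D\log(1+h_j).$$
The functions $h_j$ are meromorphic and vanish at $0$. We must show that some $1+h_j$ takes a negative value on $(0,\infty)$.

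We have $h_j=y+b_jy^2+c_jy^3+\cdots$, where $b_{j+1}=-4b_j+3$ and $c_{j+1}=-13c_j+15b_j-5$. Therefore
$$b_j=\tfrac35\bigl(1-(-4)^j\bigr),\qquad c_j=\tfrac27-(-4)^j+\tfrac57(-13)^j .$$
Let $\lambda=-13^{1/3}$ and $H_j(y)=h_j\bigl((7/5)^{1/3}\lambda^{-j}y\bigr)$, so that $[y^3]H_j\to1$. With $\mathcal N(H)=H-\log(1+H)$, the recurrence reads
\begin{equation}\label{eq-coef}
[y^m]H_{j+1}=\frac{2-\mu_m}{\lambda^m}\,[y^m]H_j+\frac{\mu_m}{\lambda^m}\,[y^m]\mathcal N(H_j).
\end{equation}
The first multiplier has modulus at most $0.9$ for $m\ne3$, and the second has modulus at most $2$. The last coefficient involves only the coefficients of $H_j$ of degree less than $m$. By induction on $m$, each coefficient of $H_j$ converges, and the limit is $0$ unless $3$ divides $m$. Write the limit series as $\Psi(y^3)$, where $\Psi(v)=v+\sum_{m\ge2}\psi_mv^m$.

For a power series $H$, let $\|H\|_r=\sum_m|[y^m]H|\,r^m$. Then $\|\mathcal N(H)\|_r\le\phi(\|H\|_r)$, where $\phi(s)=-s-\log(1-s)$, and $\phi(s)\le s^2$ for $0\le s\le1/2$. Choose $r$ so small that $H_0$ and the cubic terms of all $H_j$ have norm at most $0.01$. Since $0.9\cdot0.01+2\cdot0.02^2<0.01$, induction with \eqref{eq-coef} shows that the remaining part of each $H_j$ also has norm at most $0.01$. Hence $H_j(y)\to\Psi(y^3)$ locally uniformly for $|y|<r$.

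We next estimate $\Psi$. Let $\nu_m=[v^m]\mathcal N(\Psi)$. Passing to the limit in \eqref{eq-coef}, we get
$$\psi_m=\theta_m\nu_m,\qquad\theta_m=\frac{\mu_{3m}}{(-13)^m+\mu_{3m}-2}\qquad(m\ge2).$$
Thus $\nu_2=1/2$ and $\psi_2=33/233$. Also $\psi_3>0$, because $\theta_3<0$ and $\nu_3=\psi_2-1/3<0$. We have $|\theta_m|<0.3$ for $m\ge2$, $\phi(0.6)<0.317$ and $0.5+0.3\cdot0.317<0.6$. Induction on the truncations of $\Psi$ therefore gives $\|\Psi\|_{1/2}\le0.6$ and $\sum_m|\nu_m|2^{-m}<0.317$. It follows that $\Psi$ converges for $|v|<13/2$. Since $3^m|\theta_m|<0.78$ for $m\ge4$,
\begin{equation}\label{eq-neg}
1+\Psi(-\tfrac32)\le1-\frac32+\frac{33}{233}\cdot\frac94+0.78\Bigl(0.317-\frac18\Bigr)<0 .
\end{equation}

Fix $k$ with $|\lambda|^kr>2$. We have $H_{j+k}(y)=(\mathcal S^kH_j)(\lambda^{-k}y)$, and $\mathcal S^kH$ is a rational expression in $y$ and finitely many derivatives of $H$. The function $H(y)=\Psi(y^3)$ satisfies $H(y)=(\mathcal S^kH)(\lambda^{-k}y)$ near $0$, and hence for $|y|^3<13/2$. So $H_j(y)\to\Psi(y^3)$ on this disc, outside a discrete set.

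By \eqref{eq-neg}, there is thus a real $y_0\ne0$ such that $1+H_j(y_0)<0$ for all large $j$. As $\lambda<0$, we can choose the parity of $j$ so that $\lambda^{-j}y_0>0$. Then $1+h_j$ takes a negative value on $(0,\infty)$. \qed

\noindent{\it Proof of Theorem \ref{thm-counter}.} By a classical theorem of Laguerre, $\{e^{-\delta^2k^2}\}$ is a multiplier sequence, see \cite[Chapter 5]{RS}. Applying it to $x^2e^x$, we find that $\sum\gamma_kx^k/k!\in\mathcal{LP}^+$. Put
$$\varphi_\delta(x)=x(x-\delta)e^{-x^2},\qquad\mathcal M_\delta f(x)=\delta^{-2}\bigl(f(x)^2-f(x-\delta)f(x+\delta)\bigr).$$
Then $\varphi_\delta(k\delta)=\delta^2\gamma_k$. So for $k\ge j$, the $k$th term of $\LL^j(\{\gamma_k\})$ is a positive multiple of $(\mathcal M_\delta^j\varphi_\delta)(k\delta)$. These terms form the $j$th iterate in Problem \ref{prob-cc}.

Take $j$ and $x_0$ from Theorem \ref{thm-cont}. As $\delta\to0$, the entire functions $\mathcal M_\delta^j\varphi_\delta$ converge to $f_j$ locally uniformly. Hence, for small $\delta$, the term with $k=\lfloor x_0/\delta\rfloor$ is negative.

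For the last assertion, fix such a $\delta$. The Jensen polynomial $\sum_k\binom Nk\gamma_k(x/N)^k$ is real-rooted. It equals $x^2\sum_{i=0}^{N-2}a_ix^i/(i+2)!$, where $a_i=\gamma_{i+2}\prod_{l=0}^{i+1}(1-l/N)>0$. Since $a_i\to\gamma_{i+2}$ as $N\to\infty$, the sequence $\{a_i\}$ is not $j$-log-concave for large $N$. \qed

\end{document}
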